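\documentclass[11pt]{amsart}
\usepackage[paper=a4paper,text={147mm,230mm},centering]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bc}{\mathbf{c}}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\Int}{Int}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{corollaryA}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{definitionA}{Definition}
\newtheorem{example}[theorem]{Example}
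\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Strongly bulk-balanced fibers via linear algebra]
{Strongly bulk-balanced toric fibers via linear algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Kim and Lee which describes the strongly bulk-balanced fibers of a compact toric manifold by an intersection of tropicalizations. The generalized leading term equation is linear in its monomials, and so its solvability comes down to one span condition for each facet of the moment polytope. As an application, we recover in a few lines that bulk-balanced fibers are strongly bulk-balanced. An example shows that the converse fails.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A basic problem about a compact symplectic toric manifold is to decide which fibers of its moment map can be displaced by a Hamiltonian diffeomorphism. Many fibers are displaced by the probes of McDuff \cite{Mc}. Obstructions come from the quasi-states of Entov--Polterovich \cite{EP} and from the Floer theory of Cho--Oh \cite{CO} and Fukaya--Oh--Ohta--Ono \cite{FOOO1}, \cite{FOOO2}, \cite{FOOOS}. In the latter theory, a fiber is non-displaceable as soon as a system of Laurent polynomial equations, the \emph{generalized leading term equation}, can be solved for some choice of nonzero coefficients. Such a fiber is called \emph{strongly bulk-balanced} (see Definition~\ref{def:sbb}).

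Kim--Lee \cite{KL} located all of these fibers by tropical means.\footnote{There is a later journal version by Kim--Lee--Sanda \cite{KLS}, whose text we have not consulted. All numbering and comparisons refer to \cite{KL}.} To state their result, write the moment polytope as
\[
P=\{\bu\in\R^n : l_j(\bu)\ge 0 \text{ for } 1\le j\le m\},\qquad l_j(\bu):=\langle \bu,\bv_j\rangle-\lambda_j,
\]
with one inequality for each facet, where $\bv_j\in\Z^n$ is the primitive inward normal. Let $L(\bu)$ be the fiber over $\bu\in\Int(P)$.

\begin{definitionA}[\cite{KL}]
For a nonzero $\bm\in\Z^n$, the \emph{tropicalization} $\Trop(P,\bm)$ is the set of points of $\R^n$ at which the function
\begin{equation}\label{eq:trop}
\bu\longmapsto\min\{l_j(\bu):\langle\bm,\bv_j\rangle\ne0\}
\end{equation}
fails to be differentiable. By convention, $\Trop(P,\mathbf 0)=\R^n$. A \emph{primary subspace} is a linear hyperplane of $\R^n$ spanned by some of the $\bv_j$.
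\end{definitionA}

The main theorem of \cite{KL} is the equivalence of the first three conditions below. Our proof passes through a fourth.

\begin{thmx}[cf.\ Theorem 6.1 in \cite{KL}]\label{thm:A}
Let $P$ be the moment polytope of a compact symplectic toric manifold, and let $\bu\in\Int(P)$. The following conditions are equivalent.
\begin{enumerate}
\item $L(\bu)$ is strongly bulk-balanced.
\item $\bu\in\Trop(P,\bm)$ for every $\bm\in\Z^n$.
\item $\bu\in\Trop(P,\bm)$ for every primitive $\bm\in\Z^n$ orthogonal to a primary subspace.
\item For every $j$, the normal $\bv_j$ lies in
\[
W_j:=\Span\{\bv_k : k\ne j,\ l_k(\bu)\le l_j(\bu)\}.
\]
\end{enumerate}
\end{thmx}

Combining this with the Floer-theoretic result mentioned above (Theorem~\ref{thm:FOOO}) gives the non-displaceability criterion of Kim--Lee.

\begin{corollaryA}[cf.\ Corollary 6.2 in \cite{KL}]
If $\bu\in\Int(P)$ satisfies one of the conditions of Theorem~\ref{thm:A}, then $L(\bu)$ is non-displaceable.
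\end{corollaryA}

Condition (4) is preserved under limits, because a new tie among the numbers $l_k(\bu)$ can only enlarge the spaces $W_j$. This yields the second theorem of \cite{KL}, which concerns the \emph{bulk-balanced} fibers of Definition~\ref{def:bb}.

\begin{thmx}[Theorem 7.1 in \cite{KL}]\label{thm:B}
In a compact symplectic toric manifold, every bulk-balanced fiber is strongly bulk-balanced.
\end{thmx}

The converse is left open in a footnote to Definition 5.13 of \cite{KL}. It is false, as we show in Remark~\ref{rem:converse}.

The proof of Theorem~\ref{thm:A} in \cite{KL} works with the equation as a nonlinear system. For $(1)\Rightarrow(2)$, it builds coordinates suited to $\bm$ and appeals to a change-of-coordinates lemma from \cite{FOOO2}. For $(2)\Rightarrow(1)$, it builds other coordinates that put the potential in a normal form, chooses a point off several hypersurfaces by the Baire category theorem, and solves for $n$ of the coefficients. A separate lemma gives $(3)\Rightarrow(2)$. We instead take the $m$ monomials, coefficients included, as the unknowns. The system is then linear and independent of coordinates, and the theorem follows from one cycle of implications, each a few lines long. No special coordinates, normal form or change-of-coordinates lemma is needed, and the solution is always the point $(1,\dots,1)$. Two ideas of \cite{KL} remain: we look at the lowest energy level not orthogonal to $\bm$, as in their Lemma 6.3, and we extend a span of normals to a hyperplane, as in their Lemma 6.4.

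Moving a critical point to $(1,\dots,1)$ to obtain linear conditions on the coefficients is a familiar device in the theory of discriminants; see Kapranov \cite{Ka} and Dickenstein--Feichtner--Sturmfels \cite{DFS}. The closest precedent is Theorem 2.9 of Dickenstein--Tabera \cite{DT}, where the singular points of a tropical hypersurface are described by Euler derivatives in this way, using a tropical basis of a linear space. Conditions (2)--(4) are themselves forms of the standard descriptions of a Bergman fan (see Ardila--Klivans \cite{AK}), here that of the space of linear relations among the $\bv_j$. For positive coefficients, conditions of the same level-by-level shape as \eqref{eq:linear} occur in the work of Judd--Rietsch \cite{JR}. We use no result of these papers. The proofs of Theorems~\ref{thm:A} and~\ref{thm:B} rely only on the definitions and on elementary arguments given in full.

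Section~\ref{sec:trop} fixes conventions and describes $\Trop(P,\bm)$, and Section~\ref{sec:examples} illustrates condition (4). Section~\ref{sec:bulk} recalls the leading term equations. Theorems~\ref{thm:A} and~\ref{thm:B} are proved in Sections~\ref{sec:A} and~\ref{sec:B}.

\section{Tropicalizations}\label{sec:trop}

The normals $\bv_1,\dots,\bv_m$ are pairwise distinct, and they span $\R^n$ because $P$ is bounded. Theorem~\ref{thm:A} uses nothing else about $P$. The symbol $\Span$ denotes the complex span in $\CC^n$, the empty set spans $\{0\}$, and $\langle\,\cdot\,,\cdot\,\rangle$ is extended complex bilinearly. Recall that linear independence of lattice vectors means the same over $\Q$, $\R$ and $\CC$.

We will use the usual description of a corner locus.

\begin{lemma}\label{lem:twice}
Let $\bm\ne\mathbf 0$. Then $\bu\in\Trop(P,\bm)$ if and only if at least two indices attain the minimum in \eqref{eq:trop} at $\bu$.
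\end{lemma}

\begin{proof}
Let $f$ be the function \eqref{eq:trop}. If only one index attains the minimum, then $f$ is affine near $\bu$. Conversely, suppose that $f$ is differentiable at $\bu$ and that $j$ attains the minimum. The nonnegative function $l_j-f$ vanishes at $\bu$, so $\nabla f(\bu)=\bv_j$. This determines $j$.
\end{proof}

\section{Examples}\label{sec:examples}

\begin{example}
Consider the two-point blowup of $\CC\PP^2$ from \cite{FOOO2} and Example 4.2 of \cite{KL}, given by
\[
(l_1,\dots,l_5)=\bigl(u_1,\ u_1+u_2-\tfrac14,\ u_2,\ 1-u_1-u_2,\ \tfrac12-u_2\bigr).
\]
At $\bu=(a,\frac14)$ with $0<a<\frac34$, the values are $(a,a,\frac14,\frac34-a,\frac14)$. For $\frac14\le a\le\frac38$, condition (4) follows from the relations $\bv_5=-\bv_3$, $\bv_2=\bv_1+\bv_3$ and $\bv_4=-\bv_2$. It fails for $a<\frac14$, where $W_1=\CC\bv_2$, and for $a>\frac38$, where $W_4\subset\CC\bv_3$. This recovers the known segment of non-displaceable fibers.
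\end{example}

\begin{example}\label{ex:threefold}
Consider the blowup of $\CC\PP^2\times\CC\PP^1$ along a torus-invariant curve given by
\[
(l_1,\dots,l_6)=(u_1,\ u_2,\ 3-u_1-u_2,\ u_3,\ u_1+u_3-1,\ 5-u_3).
\]
At $\bu=(1,1,2)$, the values are $(1,1,1,2,2,3)$. Condition (4) follows from the relations
\begin{equation}\label{eq:relations}
\bv_1+\bv_2+\bv_3=\mathbf 0,\qquad \bv_5=\bv_1+\bv_4,\qquad \bv_6=-\bv_4.
\end{equation}
Hence $L(\bu)$ is strongly bulk-balanced. We return to this fiber in Remark~\ref{rem:converse}.
\end{example}

\section{Bulk-deformations and leading term equations}\label{sec:bulk}

This section recalls definitions of \cite{FOOO2} and \cite{FOOOS} in the form used in Section 5 of \cite{KL}.

\subsection{Leading term equations}
Fix $\bu\in\Int(P)$. The distinct values $S_1<\dots<S_p$ of the numbers $l_j(\bu)$ are the \emph{energy levels}. Put $V_0:=\{0\}$ and, for $1\le r\le p$,
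\[
I_r:=\{j:l_j(\bu)=S_r\},\quad V_r:=\Span\{\bv_j:l_j(\bu)\le S_r\},\quad d_r:=\dim V_r-\dim V_{r-1}.
\]
Choose any basis $\{e_{r,s}:1\le r\le p,\ 1\le s\le d_r\}$ of $\Q^n$ such that the $e_{r,s}$ with $r\le q$ span $V_q$ for each $q$, and such that every normal $\bv_j=\sum_{r,s}v_j^{r,s}e_{r,s}$ has integer coordinates. (For instance, select a basis from the normals level by level, and divide it by a suitable integer.) For $\by=(y_{r,s})\in(\CC^*)^n$, write $\by^{\bv_j}:=\prod_{r,s}y_{r,s}^{v_j^{r,s}}$.

A \emph{bulk parameter} $\mathfrak b$ assigns to the $j$-th facet an element $\mathfrak b_j$ of the Novikov ring $\Lambda_0$, which consists of the series $\sum_i a_iT^{\mu_i}$ with $a_i\in\CC$, $\mu_i\ge0$ and $\mu_i\to\infty$. Let $c_j$ be the exponential of the constant term of $\mathfrak b_j$. The \emph{generalized leading term equation} at $\bu$ is the system
\begin{equation}\label{eq:glte}
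y_{r,s}\frac{\partial}{\partial y_{r,s}}\sum_{j\in I_r}c_j\,\by^{\bv_j}=0\qquad(1\le r\le p,\ 1\le s\le d_r).
\end{equation}
Levels with $d_r=0$ contribute no equation. The \emph{leading term equation} is the case $c_1=\dots=c_m=1$. Since $\exp\colon\CC\to\CC^*$ is onto, the vectors $\bc=(c_j)$ that come from bulk parameters are exactly the points of $(\CC^*)^m$.

\subsection{Non-displacement of toric fibers}

\begin{definition}[Definition 5.13 in \cite{KL}]\label{def:sbb}
The fiber $L(\bu)$ is \emph{strongly bulk-balanced} if \eqref{eq:glte} holds for some $\bc\in(\CC^*)^m$ and some $\by\in(\CC^*)^n$.
\end{definition}

\begin{definition}[Definition 5.6 in \cite{KL}]\label{def:bb}
The fiber $L(\bu)$ is \emph{bulk-balanced} if there are torus-invariant symplectic forms $\omega^{(i)}$ converging to the given one, with moment polytopes $P^{(i)}$ and points $\bu^{(i)}\in\Int(P^{(i)})$, such that
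\begin{enumerate}
\item[(a)] each $P^{(i)}$ has the same normal fan as $P$;
\item[(b)] $P^{(i)}\to P$ in the Hausdorff distance, and $\bu^{(i)}\to\bu$;
\item[(c)] the leading term equation of each $P^{(i)}$ at $\bu^{(i)}$ has a solution in $(\CC^*)^n$.
\end{enumerate}
\end{definition}

The next result is needed only for the Corollary in Section~\ref{sec:intro}.

\begin{theorem}[Sections 8 and 11 in \cite{FOOO2}; see also Section 9 in \cite{FOOOS}]\label{thm:FOOO}
If $L(\bu)$ is strongly bulk-balanced, then $\phi(L(\bu))\cap L(\bu)\ne\emptyset$ for every Hamiltonian diffeomorphism $\phi$.
\end{theorem}

\section{Proof of Theorem~\ref{thm:A}}\label{sec:A}

Let $K\subset\CC^m$ be the linear subspace of all $\bz=(z_j)$ satisfying
\begin{equation}\label{eq:linear}
\sum_{j\in I_r}z_j\bv_j\in V_{r-1}\qquad(1\le r\le p).
\end{equation}

\begin{lemma}\label{lem:linear}
A pair $(\bc,\by)$ satisfies \eqref{eq:glte} if and only if the vector with entries $z_j=c_j\by^{\bv_j}$ lies in $K$. Consequently, $L(\bu)$ is strongly bulk-balanced if and only if $K\cap(\CC^*)^m\ne\emptyset$.
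\end{lemma}

\begin{proof}
The left side of \eqref{eq:glte} equals $\sum_{j\in I_r}z_jv_j^{r,s}$, which is the $e_{r,s}$-coordinate of the vector $\sum_{j\in I_r}z_j\bv_j\in V_r$. A vector of $V_r$ lies in $V_{r-1}$ exactly when these $d_r$ coordinates vanish. For the second assertion, note that the entries $c_j\by^{\bv_j}$ are nonzero, and that every $\bz\in(\CC^*)^m$ arises by taking $\bc=\bz$ and $\by=(1,\dots,1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
$(1)\Rightarrow(2)$. Take $\bz\in K\cap(\CC^*)^m$ and $\bm\ne\mathbf 0$. Let $S_r$ be the value of the minimum \eqref{eq:trop} at $\bu$. Then $\bm$ is orthogonal to $V_{r-1}$, so \eqref{eq:linear} gives
\[
\sum_{j\in I_r}z_j\langle\bm,\bv_j\rangle=0.
\]
The nonzero terms of this sum correspond to the indices attaining the minimum. There is at least one, hence at least two. By Lemma~\ref{lem:twice}, $\bu\in\Trop(P,\bm)$.

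\smallskip
$(2)\Rightarrow(3)$ is trivial.

\smallskip
$(3)\Rightarrow(4)$. Suppose that $\bv_j\notin W_j$. Take a basis of $W_j$ consisting of normals, add $\bv_j$, and complete it by further normals to a basis of $\CC^n$. The members other than $\bv_j$ generate a primary subspace. Since it is rational, there is a primitive $\bm\in\Z^n$ orthogonal to it. Then $\langle\bm,\bv_j\rangle\ne0$, while $\bm$ is orthogonal to $W_j$. So every $k\ne j$ with $\langle\bm,\bv_k\rangle\ne0$ has $l_k(\bu)>l_j(\bu)$. By Lemma~\ref{lem:twice}, $\bu\notin\Trop(P,\bm)$, contrary to (3).

\smallskip
$(4)\Rightarrow(1)$. For $j\in I_r$, condition (4) provides a relation
\[
\bv_j+\sum_{k\in I_r\setminus\{j\}}a_k\bv_k\in V_{r-1}.
\]
Its coefficients, extended by zero outside $I_r$, form a vector $\bz^{(j)}\in K$ whose $j$-th entry is $1$. Put $\bz(t):=\sum_{k=1}^m t^k\bz^{(k)}\in K$. The $j$-th entry of $\bz(t)$ is a nonzero polynomial in $t$, because its coefficient of $t^j$ is $1$. Hence $\bz(t)\in K\cap(\CC^*)^m$ for all but finitely many $t\in\CC$, and Lemma~\ref{lem:linear} gives (1).
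\end{proof}

\section{Proof of Theorem~\ref{thm:B}}\label{sec:B}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $P^{(i)}$ and $\bu^{(i)}$ be as in Definition~\ref{def:bb}. By (a), the facets of $P^{(i)}$ are given by functions $l^{(i)}_j=\langle\,\cdot\,,\bv_j\rangle-\lambda^{(i)}_j$. The numbers $\lambda_j^{(i)}$ and $\lambda_j$ are the minima of $\langle\,\cdot\,,\bv_j\rangle$ on $P^{(i)}$ and on $P$, so they differ by at most $\|\bv_j\|\,d_{\mathrm{Haus}}(P^{(i)},P)$. By (b), it follows that $l^{(i)}_j(\bu^{(i)})\to l_j(\bu)$. We can therefore fix $i$ so large that the numbers $w_j:=l^{(i)}_j(\bu^{(i)})$ satisfy
\begin{equation}\label{eq:order}
l_k(\bu)>l_j(\bu)\ \Longrightarrow\ w_k>w_j\qquad\text{for all } j,k.
\end{equation}
By (c), condition (1) of Theorem~\ref{thm:A} holds for $P^{(i)}$ at $\bu^{(i)}$, and so does condition (4). Together with \eqref{eq:order}, this gives
\begin{equation}\label{eq:limit}
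\bv_j\in\Span\{\bv_k:k\ne j,\ w_k\le w_j\}\subset W_j\qquad\text{for every } j.
\end{equation}
Thus (4) holds for $P$ at $\bu$, and $L(\bu)$ is strongly bulk-balanced.
\end{proof}

\begin{remark}\label{rem:converse}
It is known that varying the coefficients can help to solve the leading term equation; \cite{KL} points to Example 11.7 of \cite{FOOO2}. We show that this freedom cannot be replaced by a perturbation of the polytope: the strongly bulk-balanced fiber of Example~\ref{ex:threefold} is not bulk-balanced in the sense of Definition~\ref{def:bb}.

Suppose it were, and choose the $w_j$ as in the preceding proof. By \eqref{eq:order}, each of $w_1,w_2,w_3$ is smaller than $w_4$ and $w_5$, which are smaller than $w_6$. Any two of $\bv_1,\bv_2,\bv_3$ are independent, so \eqref{eq:limit} forces $w_1=w_2=w_3$. Neither $\bv_4$ nor $\bv_5$ lies in their span, so \eqref{eq:limit} also forces $w_4=w_5$. The levels of $P^{(i)}$ at $\bu^{(i)}$ are therefore $\{1,2,3\}$, $\{4,5\}$ and $\{6\}$.

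Let $\by$ solve the leading term equation there, and put $z_j=\by^{\bv_j}$. Lemma~\ref{lem:linear} gives $z_1=z_2=z_3$ and $z_4+z_5=0$, while \eqref{eq:relations} gives $z_1z_2z_3=1$ and $z_5=z_1z_4$. Hence $z_1^3=1$ and $z_1=-1$, a contradiction.
\end{remark}

\end{document}
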